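\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Lg}{{}^{L}\mathfrak{g}}
\newcommand{\Lm}{{}^{L}\mathfrak{m}}
\newcommand{\Ln}{{}^{L}\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Poles of degenerate Eisenstein series]{Poles of unramified degenerate Eisenstein series: a short proof and a correction}
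\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hegde described the poles in $\re(s)\ge0$ of the unramified degenerate Eisenstein series of a split semi-simple group over a number field $F$ by means of a principal $\mathfrak{sl}_2$. We give a short proof from the constant term alone. We also show that the non-vanishing part of the statement needs a correction: for $E_6$, one of the predicted poles is absent if $\zeta_F(1/2)=0$. There are no exceptions over $\Q$, and none for classical groups or $G_2$ over any $F$. In the remaining cases we give a necessary and sufficient condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The method of this paper is already visible on the upper half-plane. With $\xi$ the completed zeta function, the Eisenstein series for $SL_2(\Z)$ has constant term
\[
y^{1/2}\Big(y^{s/2}+\frac{\xi(s)}{\xi(1+s)}\,y^{-s/2}\Big).
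\]
Multiplying the bracket by $(s^2-1)\xi(1+s)$ turns it into
\[
(s^2-1)\big(\xi(-s)\,y^{s/2}+\xi(s)\,y^{-s/2}\big).
\]
This is entire in $s$ and is never the zero function of $y$. The poles of the Eisenstein series are therefore the zeros of the multiplier. We shall treat every maximal parabolic subgroup in the same way.

\subsection{Degenerate Eisenstein series}

Let $G$ be a split semi-simple group over a number field $F$, with adele ring $\A$. Fix a split maximal torus and a Borel subgroup $T\subset B$. Let $H_B:G(\A)\to\mathfrak a=X_*(T)\otimes\mathbb R$ be the Iwasawa projection for the standard maximal compact subgroup. Let $P=N\rtimes M$ be a standard maximal parabolic subgroup, with fundamental weight $\varpi$. Write $\rho$ and $\rho_M$ for the half-sums of the positive roots of $G$ and $M$, and put
\[
\lambda_s=s\varpi-\rho_M,\qquad
E^P(s,g)=\sum_{\gamma\in P(F)\backslash G(F)}e^{\langle\rho+\lambda_s,H_B(\gamma g)\rangle}.
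\]
The summand is $\delta_P^{1/2}e^{\langle s\varpi,H_P\rangle}$, so this is the normalization of \cite{Hegde}.

We regard $\mathfrak a^*_\C$ as the Cartan subalgebra of the dual Lie algebra $\Lg$, whose roots are the coroots of $G$. Then $\Ln=r_1\oplus\dots\oplus r_m$, where $\varpi$ acts on $r_j$ by $j$ and $m\le6$. Let $V_\ell$ be the irreducible $\mathfrak{sl}_2$-module of dimension $\ell+1$. Decompose $r_j$ under the principal $\mathfrak{sl}_2$ of $\Lm$, and define $p$ by
\[
r_j\simeq\bigoplus_{\ell\ge0}V_\ell^{m_\ell(j)},\qquad
p(s)=\prod_{j=1}^m\prod_{\ell\ge0}(js-1-\ell/2)^{m_\ell(j)}.
\]
From now on $\xi$ is the completed zeta function of $F$, including the discriminant factor. It satisfies $\xi(z)=\xi(1-z)$, its only poles are simple ones at $0$ and $1$, and its zeros lie in $0<\re z<1$.

\subsection{Main theorem}

The main theorem of Hegde \cite{Hegde} asserts that $p(s)E^P(s,g)$ is holomorphic for $\re s\ge0$, and is a non-zero function of $g$ for $\re s>0$. We prove the following.

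\begin{thm}\label{thm:main}
Let $G$, $P$ and $F$ be as above.
\begin{enumerate}
\item[(a)] The function $p(s)E^P(s,g)$ is holomorphic for $\re s\ge0$.
\item[(b)] Let $\re s_0>0$. The value of $p(s)E^P(s,g)$ at $s_0$ is a non-zero function on $G(\A)$ if $p(s_0)\ne0$, and also if
\begin{equation}\tag{$*$}\label{eq:star}
\text{there is no root $\alpha$ for which $\langle\lambda_{s_0},\alpha^\vee\rangle$ is a zero of $\xi$.}
\end{equation}
\item[(c)] Condition \eqref{eq:star} holds at every zero of $p$ if the simple factors of $G$ are of classical type or of type $G_2$. For arbitrary $G$, it holds at every zero of $p$ if $\zeta_F$ vanishes at no rational number in $(0,1)$ of denominator at most $6$, for instance if $F=\Q$.
\end{enumerate}
\end{thm}

In the cases listed in (c), this is exactly the statement of \cite{Hegde}. In general (b) is weaker than that statement, and necessarily so, because \emph{the unconditional non-vanishing assertion is false}. We number the maximal parabolic subgroups as in Bourbaki.

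\begin{thm}\label{thm:E6}
For $G$ of type $E_6$ there is a constant $c\neq0$ such that
\[
\Res_{s=1}E^{P_4}(s,g)=c\,\xi(1/2)\,E^{P_3}(0,g).
\]
The polynomial $p$ of $P_4$ has a simple zero at $s=1$. Hence, if $\zeta_F(1/2)=0$, then $p(s)E^{P_4}(s,g)$ vanishes identically at $s=1$.
\end{thm}

Number fields with $\zeta_F(1/2)=0$ exist, by Armitage \cite{Armitage}. The same example applies to the restatement in \cite[Theorem 1]{HegdeRethink}.

Theorem \ref{thm:main} leaves open finitely many points for $F_4$, $E_6$, $E_7$ and $E_8$, over fields whose zeta function has a rational zero in $(0,1)$. A supplement settles these. For a zero $s_0$ of $p$, let $\Lg(x)$ be the $x$-eigenspace of $\ad\lambda_{s_0}$. Using the Killing form $\mathsf K$, put
\[
Z=\bigoplus_{\xi(x)=0}\Lg(-x),\qquad
\omega_y(z,z')=\mathsf K(y,[z,z'])\quad\big(y\in\Lg(1),\ z,z'\in Z\big).
\]
Condition \eqref{eq:star} says that $Z=0$.

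\begin{thm}\label{thm:exact}
Let $p(s_0)=0$. The value of $p(s)E^P(s,g)$ at $s_0$ is a non-zero function if and only if
\[
\max_{y\in\Lg(1)}\rank\omega_y=2\dim(Z\cap\Ln).
\]
\end{thm}

Theorems \ref{thm:main} and \ref{thm:exact} together prove the assertion of \cite{Hegde} in every case in which it is true.

\subsection{Earlier work}

\subsubsection{Hegde's proof}
In \cite{Hegde}, the series $E^P$ is obtained from the Borel Eisenstein series by Langlands' residue formula. The argument uses the functional equations and polar hyperplanes of that series, Jacquet's description of its zeros, and a theorem of Kostant. None of these is needed here. We keep two elementary observations from \cite{Hegde} and prove them again: the telescoping product \eqref{eq:tele}, and the $\mathfrak{sl}_2$ count in Lemma \ref{lem:cancel}. Related root counts occur in \cite{KKS}.

The non-vanishing in \cite{Hegde} is inferred from the simplicity of the zeros of the Borel series along the root hyperplanes. That inference breaks down at points which also lie on a polar hyperplane coming from a zero of $\xi$.

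\subsubsection{Normalized Eisenstein series}
For $t=0$, the function $\Theta_t$ of Section \ref{sec:sum} is essentially the constant term of the entire, Weyl-invariant normalization of the Borel series; see Gurevich--Segal \cite{GS} and De Martino--Heiermann--Opdam \cite{DHO}. The closest work to ours is the thesis of Halawi \cite{Halawi}, who uses this normalization following Ikeda. For $F=\Q$ he bounds the order of a real pole, observes by computer that the bound is attained in the cases he treats, and derives identities of the kind in Theorem \ref{thm:E6}. See also \cite{HS}.

We add two devices. The first is to apply the product of the positive coroots as a differential operator. This is familiar from the proof of Weyl's dimension formula, and it gives the non-vanishing at once. The second is to replace $\xi$ by $\xi+t$, which moves its zeros out of the way.

\subsubsection{Localization}
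The proof of Theorem \ref{thm:exact} writes sums over the Weyl group as integrals of Euler classes. This idea is due to Kazhdan and Okounkov \cite{KO}, and we use it in nearly the form given in \cite{HegdeRes}. It plays no part in Theorems \ref{thm:main} and \ref{thm:E6}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation and states what we take from the general theory. Sections \ref{sec:sum} and \ref{sec:poles} prove parts (a) and (b) of Theorem \ref{thm:main}. Part (c) is a parity check, made in Section \ref{sec:classical}. Section \ref{sec:exceptional} deals with the exceptions.

\section{Unramified degenerate Eisenstein series}\label{sec:prelim}

\subsection{Roots and strings}

Let $\Phi$ be the set of roots and $W$ the Weyl group. The positive roots split as $\Phi_M^+\sqcup\Phi_N$, and the simple roots as $\Delta_M\sqcup\{\beta\}$. Put
\[
W^P=\{w\in W: w\theta>0\text{ for all }\theta\in\Delta_M\},\qquad
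x_\alpha=x_\alpha(s)=\langle\lambda_s,\alpha^\vee\rangle .
\]
For $\alpha\in\Phi_M^+$, the function $x_\alpha$ is a constant negative integer. It equals $-1$ if $\alpha\in\Delta_M$.

The principal $\mathfrak{sl}_2$ of $\Lm$ has neutral element $2\rho_M$. Its lowering element $Y$ is a sum of root vectors for the roots $-\theta^\vee$, $\theta\in\Delta_M$. The $x_\alpha$ with $\alpha\in\Phi_N$ are the eigenvalues of $\lambda_s$ on $\Ln$. They therefore fall into strings
\[
js-\ell/2,\quad js-\ell/2+1,\quad\dots,\quad js+\ell/2,
\]
one for each summand $V_\ell$ of $r_j$. Telescoping along each string gives
\begin{equation}\label{eq:tele}
\prod_{\alpha\in\Phi_N}\frac{x_\alpha-1}{x_\alpha}=\frac{p(s)}{q(s)},\qquad
q(s)=\prod_{j,\ell}(js+\ell/2)^{m_\ell(j)}.
\end{equation}
The polynomial $q$ has no zero with $\re s>0$.

\subsection{The constant term}

Our only automorphic input is the following standard statement. For the continuation see \cite{BL}, for (i) see \cite{Langlands} and \cite[II.1.7]{MW}, and for the vanishing criterion in (ii) see \cite[I.3.7]{MW}.

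\begin{fact}\label{fact}
The series $E^P(s,g)$ continues meromorphically to $\C$.
\begin{enumerate}
\item[(i)] Its constant term along $B$ is $e^{\langle\rho,H\rangle}C(s,H)$, where $H=H_B(g)$ and
\begin{equation}\label{eq:C}
C(s,H)=\sum_{w\in W^P}e^{\langle w\lambda_s,H\rangle}
\prod_{\alpha\in\Phi_N,\ w\alpha<0}\frac{\xi(x_\alpha)}{\xi(1+x_\alpha)} .
\end{equation}
\item[(ii)] Its Laurent coefficients are automorphic forms with no cuspidal component along any standard parabolic subgroup other than $B$ (including $G$). Such a form is zero if its constant term along $B$ is zero.
\end{enumerate}
\end{fact}

Thus a Laurent coefficient of $E^P$ vanishes exactly when the corresponding coefficient of $C$ does. It suffices to prove our theorems for $C$.

\subsection{Deforming the zeta function}

For $t\in\C$ let
\[
\xi_t(z)=\xi(z)+t,\qquad \eta_t(z)=z(z-1)\xi_t(z).
\]
The function $\xi_t$ has the same poles and functional equation as $\xi$. The function $\eta_t$ is entire and has the same zeros as $\xi_t$. Let $C_t$ be the sum \eqref{eq:C} with $\xi_t$ in place of $\xi$, so that $C_0=C$.

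\section{A sum over the full Weyl group}\label{sec:sum}

Let $\phi_t(z)=(z^2-1)\xi_t(z)$. For $\Lambda\in\mathfrak a_\C^*$ define
\[
D_t(\Lambda)=\prod_{\alpha<0}\phi_t(\langle\Lambda,\alpha^\vee\rangle),\qquad
\Theta_t(\Lambda,H)=\sum_{w\in W}D_t(w\Lambda)\,e^{\langle w\Lambda,H\rangle}.
\]
The function $\Theta_t$ is $W$-invariant in $\Lambda$. We use three properties of $\phi_t$:
\begin{equation}\label{eq:phi}
\phi_t(-1)=0,\qquad
\frac{\phi_t(z)}{\phi_t(-z)}=\frac{\xi_t(z)}{\xi_t(1+z)},\qquad
\phi_t(-z)=\frac{z-1}{z}\,\eta_t(-z).
\end{equation}

\subsection{Holomorphy and non-vanishing}

\begin{lem}\label{lem:theta}
The function $\Theta_t(\Lambda,H)$ is entire in $(t,\Lambda,H)$. If none of the numbers $\langle\lambda,\alpha^\vee\rangle$, $\alpha\in\Phi$, is a zero of $\xi_t$, then $\Theta_t(\lambda,\cdot)\ne0$.
\end{lem}

\begin{proof}
Let $\pi(\Lambda)=\prod_{\alpha>0}\langle\Lambda,\alpha^\vee\rangle$. By \eqref{eq:phi},
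\[
\psi_t(\Lambda):=\pi(\Lambda)D_t(\Lambda)
=\prod_{\alpha>0}\big(\langle\Lambda,\alpha^\vee\rangle-1\big)\,\eta_t\big(-\langle\Lambda,\alpha^\vee\rangle\big)
\]
is entire. So is $\pi\Theta_t=\sum_w\operatorname{sgn}(w)\psi_t(w\Lambda)e^{\langle w\Lambda,H\rangle}$. This sum is alternating in $\Lambda$, so it vanishes on every root hyperplane and is divisible by $\pi$. Hence $\Theta_t$ is entire.

Let $\pi(\partial_H)$ be the constant coefficient differential operator that multiplies $e^{\langle\mu,H\rangle}$ by $\pi(\mu)$. For generic $\Lambda$, and hence for all $\Lambda$,
\[
\pi(\partial_H)\,\Theta_t(\Lambda,H)=\sum_{w\in W}\psi_t(w\Lambda)\,e^{\langle w\Lambda,H\rangle}.
\]
By $W$-invariance we may assume that $\re\langle\lambda,\alpha^\vee\rangle\le0$ for all $\alpha>0$. Then $\psi_t(\lambda)\neq0$. At $\Lambda=\lambda$, the coefficient of $e^{\langle\lambda,H\rangle}$ on the right is $|W_\lambda|\,\psi_t(\lambda)\ne0$, where $W_\lambda$ is the stabilizer of $\lambda$. Distinct exponentials are linearly independent, so $\Theta_t(\lambda,\cdot)\neq0$.
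\end{proof}

\subsection{Restriction to the line \texorpdfstring{$\lambda_s$}{}}

\begin{prop}\label{prop:identity}
There is a constant $\kappa>0$ such that
\begin{equation}\label{eq:key}
\Theta_t(\lambda_s,H)=A_t(s)\,\frac{p(s)}{q(s)}\,C_t(s,H),\qquad
A_t(s)=\kappa\prod_{\alpha>0}\eta_t(-x_\alpha).
\end{equation}
Consequently, if none of the numbers $x_\alpha(s_0)$, $\alpha\in\Phi$, is a zero of $\xi_t$, then $(p/q)C_t$ is holomorphic and non-zero at $s_0$.
\end{prop}

\begin{proof}
No $x_\alpha$ is identically zero, so $\Theta_t$ can be restricted to the line term by term. We have
\[
D_t(w\lambda_s)=\prod_{\alpha\in\Phi,\ w\alpha<0}\phi_t(x_\alpha).
\]
If $w\notin W^P$, some $\theta\in\Delta_M$ contributes the factor $\phi_t(-1)=0$. If $w\in W^P$, the product is obtained from $D_t(\lambda_s)$ by replacing $\phi_t(-x_\alpha)$ with $\phi_t(x_\alpha)$ for each $\alpha\in\Phi_N$ with $w\alpha<0$. The second formula of \eqref{eq:phi} thus gives $\Theta_t(\lambda_s,H)=D_t(\lambda_s)C_t(s,H)$.

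The third formula of \eqref{eq:phi} and \eqref{eq:tele} give $D_t(\lambda_s)=A_t\,p/q$, with $\kappa=\prod_{\alpha\in\Phi_M^+}(x_\alpha-1)/x_\alpha$. Under the stated hypothesis $A_t(s_0)\ne0$, and Lemma \ref{lem:theta} gives the last assertion.
\end{proof}

\section{Poles in the right half-plane}\label{sec:poles}

\subsection{The case of \texorpdfstring{$SL_3$}{SL(3)}}

For $SL_3$ there is one string, $s-\frac12,\ s+\frac12$, and $p(s)=s-\frac32$. The coefficients in \eqref{eq:C} are
\[
1,\qquad\frac{\xi(s+\frac12)}{\xi(s+\frac32)},\qquad
\frac{\xi(s+\frac12)}{\xi(s+\frac32)}\cdot\frac{\xi(s-\frac12)}{\xi(s+\frac12)}.
\]
The last two have poles at $s=\frac12$, which cancel in the sum by Proposition \ref{prop:identity}. That proposition says nothing about the zeros of the denominator $\xi(s+\frac12)$, but this factor cancels inside its own term. We now check this second cancellation in general.

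\subsection{The zeros of \texorpdfstring{$\xi$}{xi}}

\begin{lem}\label{lem:cancel}
Let $\re s_0\ge0$. For large $\nu$, the function $(s-s_0)^\nu C_t(s,H)$ is holomorphic in $(s,t)$ near $(s_0,0)$.
\end{lem}

\begin{proof}
Fix $w\in W^P$ and let $S=\{\alpha\in\Phi_N:w\alpha<0\}$. Since $w\theta>0$ for $\theta\in\Delta_M$, the space $\bigoplus_{\alpha\in S}\Lg_{\alpha^\vee}$ is stable under $\ad Y$. For $k>0$, the operator $\ad Y$ is injective from the $k$-eigenspace of $2\rho_M$ in $r_j$ to the $(k-2)$-eigenspace. So, among the $x_\alpha$ with $\alpha\in S$, the function $1+js-k/2$ occurs at least as often as $js-k/2$.

In the term of $w$, every denominator $\xi_t(1+js-k/2)$ with $k>0$ therefore cancels against a numerator. The remaining denominators are of the form $\xi_t(z)$ with $\re z\ge1$ at $s_0$. Since $\eta_0$ has no zero there, $1/\xi_t(z)=z(z-1)/\eta_t(z)$ is holomorphic near $(s_0,0)$. Each numerator has at most a simple pole along $s=s_0$.
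\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
\textbf{Step 1:} Holomorphy. Let $\re s_0\ge0$. For small $t\ne0$, none of the finitely many numbers $x_\alpha(s_0)$ is a zero of $\xi+t$. By Proposition \ref{prop:identity}, the polar part of $(p/q)C_t$ at $s_0$ then vanishes. By Lemma \ref{lem:cancel} its coefficients are holomorphic in $t$ near $0$, so they also vanish at $t=0$. Thus $(p/q)C$, and with it $pC$, is holomorphic at $s_0$.

\textbf{Step 2:} Non-vanishing under \eqref{eq:star}. This is Proposition \ref{prop:identity} with $t=0$, since $q(s_0)\ne0$ for $\re s_0>0$.

\textbf{Step 3:} Non-vanishing when $p(s_0)\ne0$. Let $\hgt$ be the linear form equal to $1$ on the simple roots, and let $1\ne w\in W^P$. We have $\hgt(w\varpi)<\hgt(\varpi)$, because $\varpi$ is dominant and its stabilizer is the Weyl group of $M$. We have $\hgt(w\rho_M)\ge\hgt(\rho_M)$, because $\hgt(w\theta)\ge1$ for $\theta\in\Delta_M$. As $\re s_0>0$, it follows that $w\lambda_{s_0}\ne\lambda_{s_0}$.

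The Laurent coefficients at $s_0$ of the term of $w$ in \eqref{eq:C} are polynomials in $H$ times $e^{\langle w\lambda_{s_0},H\rangle}$. They cannot cancel the term $e^{\langle\lambda_{s_0},H\rangle}$ of $w=1$. Hence $C(s_0,\cdot)\ne0$.
\end{proof}

\section{Computations for classical groups and \texorpdfstring{$G_2$}{G2}}\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $x_\theta=-1$ for $\theta\in\Delta_M$, every root satisfies
\[
x_\alpha\equiv\langle\varpi,\alpha^\vee\rangle\,x_\beta\pmod{\Z}.
\]
Let $s_0$ be a zero of a factor of $p$ coming from $r_j$. Then $x_\alpha(s_0)=1$ for some $\alpha$ with $\langle\varpi,\alpha^\vee\rangle=j$, so all the $x_\alpha(s_0)$ lie in $\frac1j\Z$. As $j\le6$, this proves the assertion for arbitrary $G$. It applies to $\Q$ because the Riemann zeta function is negative on $(0,1)$.

For the classical types and $G_2$ we show that all the $x_\alpha(s_0)$ are integers. We may assume that $G$ is simple and $j\ge2$. It suffices to check that $2s_0$ is an integer of the same parity as the weights of $2\rho_M$ on $r_1$, for then $x_\beta(s_0)\in\Z$.

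In the classical types $j=m=2$. Moreover $\Lm=\mathfrak{gl}_a\times\mathfrak h$ with $\mathfrak h$ symplectic or orthogonal, and $r_1=V_{a-1}\otimes\mathrm{std}$.
\begin{itemize}
\item If $\mathfrak h$ is symplectic, the weights of $\mathrm{std}$ are odd, and $r_2=\mathrm{Sym}^2V_{a-1}$ contains only $V_\ell$ with $\ell\equiv2a-2\pmod4$. Both $2s_0=1+\ell/2$ and the weights of $r_1$ have the parity of $a$.
\item If $\mathfrak h$ is orthogonal, the weights of $\mathrm{std}$ are even, and $r_2=\wedge^2V_{a-1}$ contains only $V_\ell$ with $\ell\equiv2a-4\pmod4$. Both have the parity of $a-1$.
\end{itemize}
For $G_2$ the sequence $(r_j)$ is $(V_1,V_0,V_1)$ or $(V_3,V_0)$. The weights of $r_1$ are odd, and $j\ge2$ gives $s_0=\frac12$.
\end{proof}

\section{Computations for exceptional groups}\label{sec:exceptional}

For $\re s_0\ge0$, let $R_t(H)$ be the value of $(p/q)C_t$ at $s_0$. By Step 1 of the proof of the main theorem, $R_t$ is holomorphic near $t=0$. By \eqref{eq:key},
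\begin{equation}\label{eq:R}
\Theta_t(\lambda_{s_0},H)=A_t(s_0)\,R_t(H).
\end{equation}

\subsection{Type \texorpdfstring{$E_6$}{E6}}

\begin{proof}[Proof of Theorem \ref{thm:E6}]
Unprimed symbols refer to $P_4$ at $s_0=1$, and primed symbols to $P_3$ at $s_0=0$.

\textbf{Step 1:} The strings. The Levi factor of $P_4$ has type $A_2\times A_2\times A_1$, and
\begin{gather*}
r_1=V_2\otimes V_2\otimes V_1=V_1^{2}\oplus V_3^{2}\oplus V_5,\\
r_2=V_2\otimes V_2=V_0\oplus V_2\oplus V_4,\qquad r_3=V_1.
\end{gather*}
So $p$ has a simple zero at $1$, from $V_2\subset r_2$. Exactly three positive roots have $x_\alpha(1)=-\frac12$. They come from $V_3^2\oplus V_5$.

The Levi factor of $P_3$ has type $A_1\times A_4$, and
\[
r_1'=V_1\otimes\wedge^2V_4=V_1\oplus V_3\oplus V_5\oplus V_7,\qquad r'_2=V_4.
\]
So the polynomials $p$ and $q$ of $P_3$ are non-zero at $0$. Exactly four positive roots have $x'_\alpha(0)=-\frac12$.

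\textbf{Step 2:} The points $\lambda_1$ and $\lambda'_0$ are $W$-conjugate. We write a weight by its coordinates $(a_1,a_3,a_4,a_5,a_6;a_2)$ in the fundamental weights, with $\bar a=-a$. The $i$-th simple reflection negates $a_i$ and adds it to the neighbouring coordinates. Each arrow below applies the commuting reflections at all the positive coordinates:
\begin{align*}
2\lambda_1={}&(\bar2,\bar2,7,\bar2,\bar2;\bar2)\to(\bar2,5,\bar7,5,\bar2;5)\to(3,\bar5,8,\bar5,3;\bar5)\\
&\to(\bar3,6,\bar8,6,\bar3;3)\to(3,\bar6,7,\bar6,3;\bar3)\to(\bar3,4,\bar7,4,\bar3;4)\\
&\to(1,\bar4,5,\bar4,1;\bar4)\to(\bar1,2,\bar5,2,\bar1;1)\to(1,\bar2,0,\bar2,1;\bar1)\\
&\to(\bar1,\bar1,0,\bar1,\bar1;\bar1),\\[4pt]
2\lambda'_0={}&(\bar2,7,\bar2,\bar2,\bar2;\bar2)\to(5,\bar7,5,\bar2,\bar2;\bar2)\to(\bar5,3,\bar5,3,\bar2;3)\\
&\to(\bar2,\bar3,4,\bar3,1;\bar3)\to(\bar2,1,\bar4,2,\bar1;1)\to(\bar1,\bar1,0,\bar2,1;\bar1)\\
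&\to(\bar1,\bar1,0,\bar1,\bar1;\bar1).
\end{align*}

\textbf{Step 3:} Conclusion. Since $\Theta_t$ is $W$-invariant, \eqref{eq:R} gives
\[
A_t(1)R_t=A'_t(0)R'_t.
\]
All arguments of $\eta_t$ in these products lie in $\frac12\Z$, where the only possible zero of $\eta_0$ is $\frac12$. By Step 1, the factor $\eta_t(\frac12)=-\frac14\xi_t(\frac12)$ occurs three times on the left and four times on the right. Thus $R_t=b(t)\,\xi_t(\frac12)\,R'_t$, with $b$ holomorphic and non-zero at $0$.

Now set $t=0$. Up to non-zero constants, $R_0$ is $\Res_{s=1}C$ and $R'_0$ is the value at $0$ of the sum \eqref{eq:C} for $P_3$. This proves the identity for the constant terms, and Fact \ref{fact}(ii) gives it for the series.
\end{proof}

\subsection{The remaining points}

We use three standard results. Cohomology has complex coefficients.
\begin{enumerate}
\item[(A)] Let $X$ be the flag variety of a complex connected reductive group $L$, with Cartan subalgebra $\mathfrak t$ and Weyl group $W_L$. Let $\pi_L$ be the product of the positive roots. Let $\tau\in\mathfrak t\otimes H^2(X)$ pair with each weight to give the first Chern class of the associated line bundle. Then the coordinates of $\tau$ generate $H^*(X)$. For $f$ holomorphic near a central element $\lambda\in\mathfrak t$, the localization formula \cite{AB} gives
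\[
\lim_{\Lambda\to\lambda}\sum_{v\in W_L}\frac{f(v\Lambda)}{\pi_L(v\Lambda)}=\pm\int_Xf(\lambda+\tau).
\]
\item[(B)] Suppose a vector bundle on a smooth complex projective variety is generated by a space of sections. Then the zero locus of a general one of them is smooth and represents the top Chern class. This class is non-zero if the locus is non-empty.
\item[(C)] Let $(y,h,y^-)$ be an $\mathfrak{sl}_2$-triple in $\Lg$, and let $\mathfrak s$ be a Cartan subalgebra of its centralizer. Then $y$ is distinguished in the centralizer of $\mathfrak s$, so $\ad h$ has only even eigenvalues there \cite[Chapter 8]{CM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $\lambda=\lambda_{s_0}$ and $2d=\max_y\rank\omega_y$. The function $A_t(s_0)$ vanishes to order $\dim(Z\cap\Ln)$ at $t=0$. By \eqref{eq:R}, it suffices to show that $\Theta_t(\lambda,\cdot)$ vanishes to order exactly $d$.

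The eigenvalues of $\lambda$ on $Z$ lie in $(-1,0)$, and $\omega_y$ pairs $\Lg(-x)$ with $\Lg(x-1)$. The zeros of $\xi$ are symmetric under $x\mapsto1-x$, so the radical of $\omega_y$ is $Z\cap\ker\ad y$.

\textbf{Step 1:} Localization. Let $L$ be the centralizer of $\lambda$ in the dual group. Its Weyl group is $W_\lambda$. For $w\in W$, the $L$-orbit $X_w$ of $\fu_w=\bigoplus_{w\alpha<0}\Lg_{\alpha^\vee}$ is a flag variety of $L$. Let $\varepsilon_w$ be the top Chern class of the bundle with fibre $\Lg(1)/(\Lg(1)\cap\fu)$ at $\fu\in X_w$. Let
\[
Q_w(t)=\prod_{\substack{\alpha\in\Phi,\ w\alpha<0\\ \xi(\langle\lambda,\alpha^\vee\rangle)=0}}
\big(t+\xi(\langle\lambda+\tau,\alpha^\vee\rangle)\big)\ \in H^*(X_w)[t].
\]
This polynomial is monic of degree $k_w=\dim Z/(Z\cap\fu_w)$.

Sort the factors of $D_t(w\Lambda)=\prod_{w\alpha<0}\phi_t(\langle\Lambda,\alpha^\vee\rangle)$ by the value of $\langle\lambda,\alpha^\vee\rangle$, and work up to units near $(\Lambda,t)=(\lambda,0)$. The value $0$ contributes $1/\pi_L$. After the substitution $\Lambda=\lambda+\tau$, the value $-1$ contributes $\varepsilon_w$ and the zeros of $\xi$ contribute $Q_w$. All other factors are units. By (A), the contribution of the coset $wW_\lambda$ to $\Theta_t(\lambda,H)$ is
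\[
e^{\langle w\lambda,H\rangle}\int_{X_w}\varepsilon_w\,Q_w(t)\,U_w(t)\,e^{\langle w\tau,H\rangle},
\]
where $U_w(t)$ is an invertible class, holomorphic near $t=0$. Different cosets have different exponents $w\lambda$, and the classes $e^{\langle w\tau,H\rangle}$ span $H^*(X_w)$. Poincar\'e duality now gives
\[
\ord_{t=0}\Theta_t(\lambda,\cdot)=\min_w\ \ord_{t=0}\big(\varepsilon_wQ_w\big).
\]
By (B), we can fix a general $y\in\Lg(1)$ such that $\rank\omega_y=2d$, and such that each $S_w=\{\fu\in X_w:y\in\fu\}$ is smooth with class $\varepsilon_w$.

\textbf{Step 2:} The order is at least $d$. By the projection formula, it suffices to show that $t^d$ divides the restriction of $Q_w$ to $S_w$. For a bundle $V=\bigoplus_{\xi(x)=0}V(-x)$, graded like $Z$, put
\[
\chi(V)=\prod_x\prod_v\big(1+t^{-1}\xi(x-v)\big),
\]
where $v$ runs over the Chern roots of $V(-x)$. This is a polynomial in $t^{-1}$ of degree at most $\rank V$, and $\chi(V)-1$ is nilpotent. The class $\chi$ is multiplicative in exact sequences and equals $1$ on trivial bundles. Since $\xi(x-v)=\xi(1-x+v)$, it is unchanged by duality, if the dual of $V(-x)$ is placed in degree $x-1$.

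Over $S_w$, the spaces $Z\cap\fu$ form a graded subbundle $I$ of the trivial bundle $Z$, and $Q_w=t^{k_w}\chi(Z/I)$. The bundle $I$ is isotropic for $\omega_y$, because $\mathsf K(\fu,\fu)=0$. Adjoin to $Z$ the dual of the radical of $\omega_y$. This embeds $Z$ in a graded symplectic space $\tilde Z$ of dimension $2(\dim Z-d)$.

Pull back to the bundle of Lagrangian subspaces of $(I^\perp/I)(-\frac12)$, where $\perp$ is taken in $\tilde Z$. This pull-back is injective on cohomology. The tautological Lagrangian, together with the part of $I^\perp/I$ of degree less than $-\frac12$, defines a graded Lagrangian subbundle $J\supset I$ of $\tilde Z$. As $\tilde Z/J$ is dual to $J$, we have $\chi(J)^2=1$, and so $\chi(J)=1$. Therefore
\[
\chi(Z/I)=\chi(I)^{-1}=\chi(J/I).
\]
Since $J/I$ has rank $k_w-d$, the restriction of $Q_w$ is divisible by $t^d$.

\textbf{Step 3:} The order is at most $d$. By the graded Jacobson--Morozov theorem, $y$ lies in a triple $(y,h,y^-)$ with $h\in\Lg(0)$ and $y^-\in\Lg(-1)$. The element $\sigma=\lambda-h/2$ is semi-simple with real eigenvalues and centralizes the triple. Choose $\mathfrak s\ni\sigma$ as in (C). On the centralizer of $\mathfrak s$, the element $\lambda$ acts as $h/2$, hence with integer eigenvalues. So $\mathfrak s$ has no zero weight on $Z$.

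Choose a generic real $\sigma'\in\mathfrak s$ close to $\sigma$, and split $Z=Z^+\oplus Z^-$ according to the sign of $\sigma'$. The space $Z^+$ is isotropic, because $\sigma'$ commutes with $y$. On $Z^+$ we have $\sigma\ge0$ and $\lambda<0$, so $h<0$ and $\ad y$ is injective. Thus $Z^+$ meets the radical of $\omega_y$ trivially, and $\dim Z^+\le d$.

Take a Cartan subalgebra containing $h$ and $\mathfrak s$. Order its roots lexicographically, first by $-\sigma'$ and next by $h$. The sum $\fu$ of the positive root spaces contains $y$ and $Z^-$. This Cartan subalgebra contains $\lambda$, so it is $L$-conjugate to $\mathfrak a_\C^*$, and $\fu$ lies in some $X_w$. For this $w$, the locus $S_w$ is non-empty and $k_w\le\dim Z^+\le d$. By (B), $\varepsilon_wQ_w$ is then a non-zero polynomial of degree at most $d$.
\end{proof}

\begin{example}
Suppose that $\zeta_F(1/2)=0$. Take the parabolic subgroup $P_2$ of $F_4$ and $s_0=1$. Here
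\[
r_1=V_1\oplus V_3,\qquad r_2=V_0\oplus V_2\oplus V_4,\qquad r_3=V_1,\qquad r_4=V_2.
\]
So $p(1)=0$, $\dim Z=3$ and $\dim(Z\cap\Ln)=1$. We always have $d\ge\dim(Z\cap\Ln)$, because $R_t$ in \eqref{eq:R} is holomorphic. Since $2d\le3$, we get $d=1$. This pole therefore survives although \eqref{eq:star} fails, unlike the pole in Theorem \ref{thm:E6}.
\end{example}

\end{document}
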